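# The cylinder problem for complete minimal hypersurfaces with zero Gauss–Kronecker curvature: counterexamples and sharp growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a complete minimal hypersurface of $\mathbb R^4$ with zero Gauss–Kronecker curvature and nowhere vanishing second fundamental form which is not a cylinder. This answers a question of Hasanis, Savas-Halilaj and Vlachos. We also prove a cylinder theorem with no curvature hypothesis, and we determine exactly which monotone bounds on volume growth, and which on curvature growth, force the splitting.

## 1. Introduction

Let $\mathcal M_n$ be the class of minimal isometric immersions $f:M^3\to\mathbb R^n$, with $M$ complete and connected, whose second fundamental form $A$ has nontrivial kernel at every point. Thus $\mathcal M_4$ consists of the complete minimal hypersurfaces with zero Gauss–Kronecker curvature. A *cylinder* is a product of a minimal surface with a line. We write $r$ for the intrinsic distance from a base point, $B_R=\{r<R\}$ and $V(R)=\operatorname{vol}B_R$. The scalar curvature is $-|A|^2$.

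### Known results

Hasanis, Savas-Halilaj and Vlachos [HSV] proved that $f\in\mathcal M_4$ is a cylinder if $A$ is bounded and nowhere zero. They asked whether every $f\in\mathcal M_4$ is a cylinder. Savas-Halilaj [S] allowed $A$ to have zeros.

The strongest result I know is due to Dajczer, Kasioumis, Savas-Halilaj and Vlachos [DKSV]: $f\in\mathcal M_n$ is a cylinder if the Omori–Yau maximum principle holds on $M$, for instance if $f$ is proper or $|A|=O(r\log r)$. They leave as "a challenging open problem" the existence of a noncylindrical member of $\mathcal M_n$, for any $n$.

### New results

The first theorem settles both problems. It also shows that the curvature bound in [HSV] cannot be deleted.

**Theorem A.** There is a complete minimal immersion $\mathbb D\times\mathbb R\to\mathbb R^4$ with principal curvatures $\lambda,0,-\lambda$, where $\lambda>0$ everywhere, no open piece of which is part of a cylinder.

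The next two theorems give the optimal replacements for that bound.

**Theorem B.** Let $v:[0,\infty)\to(0,\infty)$ be nondecreasing.

1. If $\int_0^\infty r\,dr/v(r)=\infty$, then every $f\in\mathcal M_n$ with $\log V(r)\le v(r)$ for large $r$ is a cylinder.
2. If the integral is finite, some noncylindrical $f\in\mathcal M_4$ satisfies $\log V(r)\le v(r)$ for large $r$.

**Theorem C.** Let $G:[0,\infty)\to(0,\infty)$ be nondecreasing.

1. If $\int_0^\infty dr/G(r)=\infty$, then every $f\in\mathcal M_n$ with $|A|\le G(r)$ is a cylinder.
2. If the integral is finite, some noncylindrical $f\in\mathcal M_4$ satisfies $|A|\le G(r)$.

For example, $\log V=O(r^2\log r)$ forces a cylinder, with no assumption on curvature or properness. For $\epsilon>0$, neither $\log V=O(r^2\log^{1+\epsilon}r)$ nor $|A|=O(r\log^{1+\epsilon}r)$ does.

Part C(1) is not claimed as new: it also follows from [DKSV] and known criteria for the Omori–Yau principle. Our examples are immersed, and we do not address embeddedness. In B(2) and C(2), $A$ may have zeros.

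### Methods and credit

The examples are built from complete minimal discs in $S^3$ by a polar form of the Gauss parametrization of Dajczer and Gromoll [DG]. We describe these discs by a form of Hitchin's harmonic map equation [Hi], which we solve in two ways.

- Section 4 uses a Dirichlet problem in the spirit of Donaldson [Do], and lacunary series as in [RU, AD].
- Section 5 uses the loop factorization of [DPW] and Nadirashvili's Pythagorean idea [N]. The latter is carried out with López–Ros deformations [LR] and approximation on arcs and sectors, as in Alarcón–López [AL].

The recent preprint [CC] concerns the Calabi–Choe problem for minimal surfaces in $S^3$. I have not been able to consult its full text. I use nothing from it, and claim no priority for the auxiliary discs in $S^3$.

## 2. The cylinder theorem

We use one published fact, whose proof does not involve the Omori–Yau principle.

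**Fact** ([DKSV], Lemmas 5–9 and the proof of Theorem 1). *Let $f\in\mathcal M_n$ be not totally geodesic. Where $A\neq0$, let $e$ be a local unit section of $\ker A$. Then $\varphi=\frac12|\nabla e|^2$ extends smoothly to $M$, and $\Delta\varphi\ge2\varphi^2$.*

The case $v(r)=O(r^2)$ of the next lemma is contained in [PRS]. To reach the integral condition we adapt Grigor'yan's uniqueness argument for the heat equation [Gr]. The function $\varphi$ is not assumed bounded.

**Lemma 1.** Let $M$ be complete, with $\log V(r)\le v(r)$ for large $r$, where $v$ is as in B(1). If $\varphi\ge0$ is smooth and $\Delta\varphi\ge\varphi^2$, then $\varphi=0$.

*Proof.* For a compactly supported Lipschitz function $\eta\geq0$,
$$\int\eta^6\varphi^3\le\int\eta^6\varphi\Delta\varphi\le9\int\eta^4\varphi^2|\nabla\eta|^2 .$$
Hölder's inequality gives $\int\eta^6\varphi^3\le9^3\int|\nabla\eta|^6$, and hence
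$$\int_{B_R}\varphi^2\le81R^{-4}V(2R).\tag{1}$$

Put $w=(\varphi-1/t)_+$ for $t>0$, and $w=0$ for $t=0$. On each compact set, $w$ vanishes for small $t$. Also $\partial_t(w^2)=2w/t^2\le2w\Delta\varphi$. So for Lipschitz $\chi(x,t)$ with compact support in $x$, integration by parts gives
$$\frac d{dt}\int w^2\chi^2\le2\int w^2\big(|\nabla\chi|^2+\chi\,\partial_t\chi\big).\tag{2}$$

Let $R$ be large and $0<\tau\le\min\{b,\,R^2/(32v(4R))\}$. For $t\in[b-\tau,b]$ take
$$\chi=\eta e^\zeta,\qquad \zeta=-\frac{(r-R)_+^2}{8(b+\tau-t)}.$$
Here $0\le\eta\le1$, $\eta=1$ on $B_{3R/2}$, $\eta=0$ outside $B_{2R}$, and $|\nabla\eta|\le2/R$. Since $2|\nabla\zeta|^2+\partial_t\zeta\le0$,
$$|\nabla\chi|^2+\chi\,\partial_t\chi\le2|\nabla\eta|^2e^{2\zeta}\le8R^{-2}e^{-R^2/(32\tau)}\le\frac{8}{R^2V(4R)}.$$
Integrating (2), and using $w\le\varphi$ and (1), we obtain
$$\int_{B_R}w^2(\cdot,b)\le\int_{B_{2R}}w^2(\cdot,b-\tau)+81\tau R^{-6}.$$

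Iterate this with radii $R_k=2^kR$. The hypothesis on $v$ gives $\sum R_k^2/v(4R_k)=\infty$, so we reach time $0$ in finitely many steps. Therefore $\int_{B_R}w^2(\cdot,b)\le81bR^{-6}$. Letting $R\to\infty$ gives $\varphi\le1/b$ for every $b>0$. ∎

**Proof of B(1) and C(1).** We may assume that $f$ is not totally geodesic. In the setting of B(1), the Fact and Lemma 1 give $\nabla e=0$. Thus $df(e)$ is a constant unit vector $a$ on some open set. By analyticity, $a$ is tangent to $f$ everywhere. Then $\langle f,a\rangle$ has a parallel unit gradient, whose flow splits $M$ and $f$ as a product with a line. This proves B(1).

If $|A|\le G(r)$, the Gauss equation gives $\operatorname{Ric}\ge-|A|^2/2\ge-G(R)^2/2$ on $B_R$. Bishop's inequality gives $V(R)\le\frac{4\pi}3R^3e^{RG(R)}$, so
$$\log V(R)\le2RG(R)\quad\text{for large }R.\tag{3}$$
Hence B(1) implies C(1). ∎

## 3. From holomorphic data to hypersurfaces

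From now on $\mathbb D$ is the unit disc, $\partial=\partial/\partial z$ and $\Delta=4\partial\bar\partial$. Let $\mathcal G$ be the Dirichlet Green operator of $-\Delta$ on $\mathbb D$. Matrices carry the Hilbert–Schmidt norm.

Call a holomorphic map $\psi:\mathbb D\to\mathbb C^2\setminus\{0\}$ **$\varepsilon$-admissible** if the length element $|\psi|^2|dz|$ is complete and $\mathcal G(|\psi|^4)\le\varepsilon$.

For a function $H$ with values in the positive Hermitian $2\times2$ matrices, consider
$$\bar\partial(H^{-1}\partial H)=m^2I-2m\,\psi\psi^*H,\qquad m=\psi^*H\psi.\tag{4}$$
A **good solution** is a smooth solution with $\det H=1$ and $\frac12I\le H\le2I$. For such a solution put
$$q=\det\big(\psi,\ \psi'+H^{-1}(\partial H)\psi\big).\tag{5}$$

**Proposition 2.** Let $\psi$ be $\frac1{64}$-admissible and let $H$ be a good solution. Then there are a smooth function $h:\mathbb D\to[1,2]$ and a complete minimal immersion $F:\mathbb D\times\mathbb R\to\mathbb R^4$ such that:

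1. the induced metric is at least $|\psi|^4|dz|^2$;
2. the principal curvatures at $(z,s)$ are $0$ and $\pm|q|/(m^2\sqrt{s^2+h^2})$;
3. no open piece of $F$ is part of a cylinder.

*Proof.* **A minimal disc in $S^3$.** Let $\chi=\psi'+H^{-1}(\partial H)\psi$. By (4), $\bar\partial\chi=-m^2\psi$, so $q$ is holomorphic. Moreover,
$$\partial m=\psi^*H\chi,\qquad \bar\partial\partial m=\chi^*H\chi-m^3.$$
Since $\det H=1$, Lagrange's identity gives $m\,\chi^*H\chi-|\psi^*H\chi|^2=|q|^2$. Thus
$$\partial\bar\partial\log m=|q|^2/m^2-m^2,$$
and the metric $g=4m^2|dz|^2$ has curvature $1-|q|^2/m^4$.

So $g$ and $\operatorname{Re}(4q\,dz^2)$ satisfy the Gauss and Codazzi equations in $S^3$. By Bonnet's theorem they are the fundamental forms of a minimal immersion $N:\mathbb D\to S^3$. Let $\mathbf n$ be its unit normal and $B$ its shape operator, whose eigenvalues are $\pm|q|/m^2$.

The metric $g\ge|\psi|^4|dz|^2$ is complete. In particular $q\not\equiv0$, since a complete surface of curvature $1$ is compact.

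**The function $h$.** The positive operator $Tu=\mathcal G(8m^2u)$ has norm at most $32/64$ on $L^\infty(\mathbb D)$. Hence $h=\sum_{k\ge0}T^k1$ satisfies $1\le h\le2$ and $-\Delta h=8m^2h$. That is, $\Delta_gh=-2h$.

**The hypersurface.** Let $J$ be the complex structure of $\mathbb D$, and write $\star\alpha=-\alpha\circ J$ for 1-forms. Since also $\Delta_gN=-2N$, the $\mathbb R^4$-valued form $N\star dh-h\star dN$ is closed. Let $X$ be a primitive and set
$$F(z,s)=X(z)+sN(z).$$
Then
$$dF=(ds+\star dh)\,N+dN\circ(s+hJ).$$
So $F$ is an immersion with unit normal $\mathbf n$ and induced metric
$$(ds+\star dh)^2+(s^2+h^2)\,g.\tag{6}$$
This gives property 1.

Since $d\mathbf n=-dN\circ B$, the shape operator of $F$ annihilates $\partial_s$. Identify $\partial_s^\perp$ with $T\mathbb D$ by projection. There the shape operator is
$$(s+hJ)^{-1}B=\frac{sB-hJB}{s^2+h^2}.$$
It has trace zero and determinant $\det B/(s^2+h^2)$. This gives minimality and property 2.

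Consider a curve of finite length for (6). Its projection has finite $g$-length, so it stays in a compact subset of $\mathbb D$. Then $\int|\star dh|$ is finite along the curve, and hence so is $\int|ds|$. The curve therefore stays in a compact set, and (6) is complete.

Finally, suppose a constant vector $a\ne0$ is tangent to $F$ on an open set. Differentiating $\langle\mathbf n,a\rangle=0$ shows that $a$ lies in the kernel of the shape operator. So $a$ is parallel to $N$ wherever $q\neq0$ in that set. This is impossible, because $N$ is an immersion. ∎

## 4. Examples of optimal growth

### 4.1 Solving equation (4)

**Lemma 3.** For every $C_0$ there is $\delta\in(0,\frac12]$ with the following property. Suppose $U$ is a smooth $2\times2$ matrix function on $\overline{\mathbb D}$ with
$$|U|\le\delta,\qquad|\Delta U|\le C_0|\nabla U|^2+b$$
for a constant $b$. Then the $C^{1,1/2}$ norm of $U$ on $\{|z|\le\frac12\}$ is bounded in terms of $C_0$ and $b$. If $U=0$ on $\partial\mathbb D$, the same holds on $\overline{\mathbb D}$.

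*Proof.* Let $\eta$ be a compactly supported cutoff equal to $1$ on $\{|z|\le\frac34\}$. In the Dirichlet case take $\eta\equiv1$. Put $x=\|\eta\nabla U\|_{L^4}$ and $y=\|\eta^2\nabla^2U\|_{L^2}$. Integration by parts gives
$$x^4=-\int\big\langle U,\operatorname{div}(\eta^4|\nabla U|^2\nabla U)\big\rangle\le C_1\delta x^2y+C_2x^3.$$
The $L^2$ estimate for the Dirichlet Laplacian, applied to $\eta^2U$, gives
$$y\le C_1C_0x^2+C_2(1+x+b).$$
The constants $C_1,C_2$ are absolute. If $C_1^2C_0\delta\le\frac12$, these inequalities bound $x$ and $y$.

Sobolev embedding then bounds $\nabla U$ in $L^8$, and hence $\Delta U$ in $L^4$, on $\{|z|\le\frac34\}$ (respectively on $\mathbb D$). The $W^{2,4}$ estimate and the embedding $W^{2,4}\subset C^{1,1/2}$ finish the proof. ∎

**Proposition 4.** There is $\varepsilon_0\in(0,\frac1{64}]$ such that (4) has a good solution for every $\varepsilon_0$-admissible $\psi$. If $(1-|z|)|\psi|^2$ is bounded, then so is $(1-|z|)|\nabla H|$ for this solution.

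*Proof.* Fix $R<1$. For $t\in[0,1]$ consider on $\{|z|\le R\}$ the problem
$$\partial\bar\partial H=(\bar\partial H)H^{-1}\partial H+t\big(m^2H-2mH\psi\psi^*H\big),\qquad H=I\ \text{ on }|z|=R.\tag{7}$$
This is (4) with its right side multiplied by $t$. The right side of (7) is Hermitian when $H$ is. If $U=H-I$ satisfies $|U|\le\frac12$, then (7) implies
$$|\Delta U|\le C_0\big(|\nabla U|^2+|\psi|^4\big)\tag{8}$$
with an absolute constant $C_0$. Take the corresponding $\delta$ from Lemma 3.

*A priori bounds.* Let $H$ solve (7) with $|U|\le\delta$. The right side of (4) is trace-free, so $\log\det H$ is harmonic and $\det H=1$. Taking the trace of (7) gives
$$\Delta\operatorname{tr}H\ge-8tm|H\psi|^2\ge-64t|\psi|^4.$$
By the maximum principle, $\operatorname{tr}H\le2+64t\varepsilon_0$. Since $\det H=1$, we have $|U|^2=\operatorname{tr}H\,(\operatorname{tr}H-2)$. Choose $\varepsilon_0$ so small that this forces $|U|\le\delta/2$. For $t=0$ it forces $U=0$. Lemma 3 also gives $|\nabla U|<L$, with $L$ independent of $t$ and of the solution.

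*Existence.* In the space of Hermitian $C^1$ functions vanishing on $|z|=R$, let
$$\mathcal O=\{U:\ \|U\|_\infty<\delta,\ \|\nabla U\|_\infty<L\}.$$
Let $T_t(U)$ be the function with zero boundary values whose $\partial\bar\partial$ is the right side of (7) at $H=I+U$. By the $W^{2,4}$ estimate, $T_t$ is a compact homotopy on $\overline{\mathcal O}$. Its fixed points are smooth by Schauder theory, and none lies on $\partial\mathcal O$.

The only fixed point of $T_0$ is $0$, and it has index $1$ because $DT_0(0)=0$. By Leray–Schauder degree theory, $T_1$ has a fixed point.

Now let $R\to1$. The interior estimate of Lemma 3 and Schauder theory give a subsequence converging to a good solution on $\mathbb D$ with $|U|\le\delta$.

For the last assertion, rescale the disc of center $z$ and radius $(1-|z|)/2$ to the unit disc. Then (8) gives the hypothesis of Lemma 3 with $b$ independent of $z$. ∎

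### 4.2 Proof of C(2)

Assume $\int_0^\infty dr/G<\infty$. Define $r_0=0$, $c_0=1/G(0)$, and
$$r_k=r_{k-1}+c_{k-1},\qquad c_k=\max\{c_{k-1}/2,\ 1/G(r_k)\}.$$
Then $c_{k-1}/2\le c_k\le c_{k-1}$. Also $r_k\to\infty$, since otherwise $c_k$ would be bounded away from zero. Furthermore,
$$c_k^2\le\frac{c_{k-1}^2}4+\frac{c_{k-1}}{G(r_k)}\le\frac{c_{k-1}^2}4+\int_{r_{k-1}}^{r_k}\frac{dr}{G(r)}.$$
Consequently
$$\sum c_k=\infty,\qquad\sum c_k^2<\infty,\qquad 1/c_k\le G(r_k).\tag{9}$$

Put $a_k=4^k\sqrt{c_k}$, $p_0=a_0$, and $p_k=a_kz^{16^k}$ for $k\ge1$. For a constant $\kappa>0$ let
$$\psi=\kappa\Big(\sum_{k\text{ even}}p_k,\ \sum_{k\text{ odd}}p_k\Big).$$
Cover $\mathbb D$ by
$$\Omega_0=\{|z|\le e^{-1/16}\},\qquad\Omega_k=\{16^{-k-1}\le\log(1/|z|)\le16^{-k}\}\quad(k\ge1).$$
The width of $\Omega_k$, and the value of $1-|z|$ on it, are comparable to $16^{-k}$. On $\Omega_k$ we have, for $j\geq1$,
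$$a_k/e\le|p_k|\le a_k,\qquad|p_{k-j}|\le8^{-j/2}a_k,\qquad|p_{k+j}|\le4^je^{-16^{j-1}}a_k.$$
The other terms with the same parity as $p_k$ therefore sum to less than $a_k/6$ in modulus. Hence
$$\kappa a_k/5\le|\psi|\le C\kappa a_k\quad\text{on }\Omega_k,\tag{10}$$
with $C$ absolute.

The Green potential of a radial function $\omega\ge0$ is at most $\int_0^1\omega(t)\,t\log(1/t)\,dt$. So (10) gives $\mathcal G(|\psi|^4)\le C\kappa^4\sum c_k^2$. Fix $\kappa$ so that this is at most $\varepsilon_0$. Constants may now depend on $G$ and $\kappa$.

By (10), crossing $\Omega_k$ costs length at least $c_k/C$ for $|\psi|^2|dz|$. Thus $\psi$ is $\varepsilon_0$-admissible. Propositions 4 and 2 give a noncylindrical $F\in\mathcal M_4$. With base point $(0,0)$, we have $r\ge r_k/C$ on $\Omega_k\times\mathbb R$.

By (10), $(1-|z|)|\psi|^2$ is bounded, so $|\nabla H|\le C16^k$ on $\Omega_k$. Cauchy's estimate on discs of radius $(1-|z|)/2$ gives $|\psi'|\le C16^k|\psi|$ there. Hence $|q|\le C16^k|\psi|^2$ by (5). On $\Omega_k\times\mathbb R$ we conclude that
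$$|A|\le\frac{\sqrt2\,|q|}{m^2}\le\frac{C}{c_k}\le C\,G(r_k)\le C\,G(Cr).$$
After dilating $F$ by this last constant $C$, we have $|A|\le G(r)$. ∎

### 4.3 Proof of B(2)

Define a positive nondecreasing function $G$ by
$$\frac1{G(r)}=4\int_{r/2}^\infty\frac{dt}{v(t)}.$$
Then $\int_0^\infty dr/G=8\int_0^\infty t\,dt/v<\infty$. Restricting the defining integral to $[r/2,r]$ gives $2rG(r)\le v(r)$. By (3), the example from C(2) has the required volume growth. ∎

## 5. An example with nowhere vanishing second fundamental form

We now need a solution of (4) for which $q$ is known exactly.

### 5.1 Loops

Let $\mathcal A$ be the Hilbert space of $2\times2$ matrix functions $Y=\sum_{k\in\mathbb Z}Y_k\mu^k$ on $|\mu|=1$, with norm
$$\|Y\|^2=\sum(1+k^2)|Y_k|^2.$$
Pointwise multiplication and the pointwise adjoint are bounded operations on $\mathcal A$. The inner product is linear in its first argument.

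Let $\psi=(a,b)$ be holomorphic on a simply connected domain containing $0$. Set
$$W_\psi=\det(\psi,\psi'),\qquad\xi_\psi=\begin{pmatrix}-ab&a^2\\-b^2&ab\end{pmatrix}.$$
Then $\xi_\psi x=\det(\psi,x)\psi$ and $|\xi_\psi|=|\psi|^2$. Call $\psi$ **regular** if $W_\psi$ has no zeros. Define a holomorphic $\mathcal A$-valued map $\Phi_\psi$, and a function $\rho_\psi$, by
$$\Phi_\psi'=\mu\,\Phi_\psi\xi_\psi,\qquad\Phi_\psi(0)=I,\qquad \rho_\psi=\|\Phi_\psi-I\|^2.$$
The function $\rho_\psi$ is subharmonic. The coefficient of $\mu$ in $\Phi_\psi$ is $Z_\psi=\int_0^z\xi_\psi$.

Under a conformal change of variable $\sigma$ fixing $0$, we replace $\psi$ by $\sqrt{\sigma'}\,\psi\circ\sigma$. This preserves regularity, and pulls back $\Phi_\psi$ and the *$\psi$-length* element $|\psi|^2|dz|$.

**Lemma 5.** There is $\delta_0\in(0,\frac14]$ such that, if $\psi$ is regular on $\mathbb D$ and $\rho_\psi\le\delta_0^2$, then $\mathcal G(|\psi|^4)\le\frac1{64}$ and (4) has a good solution with $q=W_\psi$.

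*Proof.* We drop the subscript $\psi$. The function $P=(\delta_0^2-|Z|^2)/4$ is nonnegative and $-\Delta P=|\psi|^4$. So $\mathcal G(|\psi|^4)\le P\le\frac1{64}$.

Consider the map $(L,H)\mapsto L^*HL$, where $H$ is a Hermitian matrix independent of $\mu$ and $L=I+\sum_{k\ge1}L_k\mu^{-k}\in\mathcal A$. Its derivative at $(I,I)$ is $(\dot L,\dot H)\mapsto\dot L^*+\dot H+\dot L$. This is an isomorphism onto the real space of Hermitian loops. For small $\delta_0$, the inverse function theorem gives
$$\Phi^*\Phi=L^*HL,$$
where $L,H$ are smooth in $z$, uniformly close to $I$, and equal to $I$ at $0$. In particular we may assume $\frac12I\le H\le2I$, and that $L^{-1}$ is given by its Neumann series.

Applying $\partial$ gives
$$(L^*H)^{-1}\partial(L^*H)=\mu L\xi L^{-1}-(\partial L)L^{-1}.$$
The coefficients of $\mu^0$ and $\mu^1$ give
$$H^{-1}\partial H=[L_1,\xi],\qquad H^{-1}\partial(L_1^*)H=\xi.$$
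The first equation shows that $\det H$ is constant, hence $1$. The second says that $\bar\partial L_1=H^{-1}\xi^*H$. Therefore
$$\bar\partial(H^{-1}\partial H)=[H^{-1}\xi^*H,\xi]=m^2I-2m\psi\psi^*H.$$
To check the last equality at a point, choose a unimodular basis in which $H=I$ and $\psi=(\sqrt m,0)$. Both sides are then $\operatorname{diag}(-m^2,m^2)$.

Finally, $\xi\psi=0$ and $\xi$ has image $\mathbb C\psi$. So $[L_1,\xi]\psi\in\mathbb C\psi$, and (5) gives $q=W_\psi$. ∎

### 5.2 The extension lemma

By a *disc* we mean a closed Jordan domain in $\mathbb C$ with real analytic boundary and with $0$ in its interior.

**Lemma 6.** There is an absolute constant $C_*$ with the following property. Let $\psi$ be regular near a disc $D$, with $\rho_\psi<\beta\le1$ on $D$. Let $0<c\le1$ and $\epsilon>0$. Then there are a disc $D'$ containing $D$ in its interior, and a regular $\tilde\psi$ near $D'$, such that:

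1. $|\tilde\psi-\psi|<\epsilon|\psi|$ on $D$;
2. every path in $D'$ from $D$ to $\partial D'$ has $\tilde\psi$-length at least $c$;
3. $\rho_{\tilde\psi}<\beta+C_*c^2$ on $D'$.

*Proof.* The Riemann map extends conformally across $\partial D$, so we may assume $D=\overline{\mathbb D}$. We use Mergelyan's theorem: on a compact plane set with connected complement, every continuous function that is holomorphic in the interior is a uniform limit of polynomials.

**Step 1: sectors and functionals.** Let $p_j=e^{i\theta_j}$ with $\theta_j=2\pi j/n$, and put $\Phi_j=\Phi_\psi(p_j)$. Choose $n\ge3$ so large that $\|\Phi_\psi-\Phi_j\|<c^2$ on the arc from $p_j$ to $p_{j+1}$. On trace-free matrices define
$$\ell_j^0(X)=\langle\mu\Phi_jX,\ \Phi_j-I\rangle.$$
These complex linear functionals have norms bounded by an absolute constant.

The assignment $\ell\mapsto(x\mapsto\ell(\xi_x))$ identifies such functionals with quadratic forms on $\mathbb C^2$. Each quadratic form is a product of two linear forms. The curve $[\psi](\partial\mathbb D)$ has measure zero in $\mathbb{CP}^1$. Perturbing the two factors, we find $\ell_j$ with
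$$\|\ell_j-\ell_j^0\|<c^2,\qquad\ell_j(\xi_x)=\alpha_j(x)\beta_j(x),$$
where the linear forms $\alpha_j,\beta_j$ are independent and $\ell_j(\xi_\psi)\ne0$ on $\partial\mathbb D$.

Choose $d>0$ so small that $\psi$ is regular near $\widehat D=\{|z|\le1+2d\}$, the change of variable is valid there, and no $\ell_j(\xi_\psi)$ vanishes on $1\le|z|\le1+2d$. Put
$$S_j=\{1\le|z|\le1+2d,\ \theta_j\le\arg z\le\theta_{j+1}\},$$
$$I_j=\{(1+t)p_j:0\le t\le2d\},\qquad E=\overline{\mathbb D}\cup\bigcup_jI_j.$$

**Step 2: lengthening the segments $I_j$.** Define a continuous function $u$ on $E$ by $u=0$ on $\overline{\mathbb D}$ and $u((1+t)p_j)=(T+i\omega)t$. Fix $T$ so large that
$$|\ell_j(\xi_{e^u\psi})|>\|\ell_j\|/d\quad\text{on }E\cap S_j\cap\{|z|\ge1+d\},\ \text{for all }j.$$

Along $I_j$, the equation for $\Phi$ with data $e^u\psi$ reads $\dot\Phi=e^{2i\omega t}\mu\Phi Y(t)$, with $Y$ smooth and independent of $\omega$. By Gronwall's inequality, $\Phi$ and $\dot\Phi$ are bounded independently of $\omega$. One integration by parts then gives $\Phi-\Phi_j=O(1/\omega)$ on $I_j$.

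Take $\omega$ large, approximate $u$ on $E$ by a polynomial $\hat u$, and set $\psi_0=e^{\hat u}\psi$. This map is regular, and is as close to $\psi$ on $\overline{\mathbb D}$ as we wish. The set $E$ is star-shaped, so $\Phi$ on $E$ depends continuously on the data on $E$. We can therefore arrange that, on $E\cap S_j$,
$$\|\Phi_{\psi_0}-\Phi_j\|<c^2,\qquad\text{and}\qquad|\ell_j(\xi_{\psi_0})|>\|\ell_j\|/d\ \text{ if }|z|\ge1+d.\tag{11}$$

By compactness there is $\eta>0$ such that (11) holds on
$$S_j'=\{z\in S_j:\operatorname{dist}(z,E)\le2\eta\}.$$
Choose $\eta'>0$ so small that
$$K_j=\{1+\eta'\le|z|\le1+2d,\ \theta_j+\eta'\le\arg z\le\theta_{j+1}-\eta'\}$$
has nonempty interior and contains every point of $S_j$ at distance at least $\eta$ from $E$.

**Step 3: enlarging the metric on $K_j$.** Let $P_j=\overline{\mathbb D}\cup\bigcup_{i\ne j}S_i$. This set is star-shaped and contains $E$. We successively construct regular maps $\psi_1,\dots,\psi_n$ near $\widehat D$ such that:

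- $\psi_j$ is as close as we wish to $\psi_{j-1}$ on $P_j$;
- $\ell_j(\xi_{\psi_j})=\ell_j(\xi_{\psi_{j-1}})$ everywhere;
- $|\psi_j|^2>\max\{1/d,1/\eta\}$ on $K_j$.

Put $x=\alpha_j(\psi_{j-1})$, $y=\beta_j(\psi_{j-1})$ and $W=xy'-x'y$. By regularity, $W$ has no zeros. If the earlier approximations were close enough, $xy\ne0$ on $S_j$. For a polynomial $k$, define $w$ and $\psi_j$ by
$$w(z)=\int_0^zW\,\frac{e^{xyk}-1}{2xy},\qquad\alpha_j(\psi_j)=e^{-w}x,\quad\beta_j(\psi_j)=e^wy.$$
The integrand is holomorphic across the zeros of $xy$. The product of the two components is unchanged. Their Wronskian is
$$W+2xyw'=We^{xyk}\neq0,$$
so $\psi_j$ is regular.

It remains to choose $k$. Let $J_j$ be the radial segment in the middle of $S_j$ joining $\partial\mathbb D$ to $K_j$. Parametrize it by $t\in[0,1]$ and write $W\,dz/(2xy)=e^{\gamma(t)}dt$, with $\gamma$ continuous. Choose $\chi_0,\chi_1\in C_c(0,1)$ with $0\le\chi_1\not\equiv0$ and $\chi_0=1$ on the support of $\chi_1$. Define
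$$k_0=\frac{T'\chi_1-\chi_0\gamma}{xy}\ \text{ on }J_j,\qquad k_0=0\ \text{ on }P_j\cup K_j.$$
As $T'\to+\infty$,
$$\int_{J_j}W\,\frac{e^{xyk_0}-1}{2xy}\,dz=\int_0^1e^{T'\chi_1}dt+O(1),$$
and the real part tends to $+\infty$.

The set $P_j\cup J_j\cup K_j$ has connected complement. Fix $T'$ large, and then let the polynomial $k$ approximate $k_0$ on this set. This makes $\operatorname{Re}w$ as large as we wish on $K_j$, and $w$ as small as we wish on $P_j$. Since $y\ne0$ on $K_j$, the three properties follow.

Set $\tilde\psi=\psi_n$. On $S_j$, step $j$ leaves $\ell_j(\xi)$ unchanged, and every other step changes it as little as we wish. Taking the successive errors small enough, we obtain conclusion 1, the bound $\rho_{\tilde\psi}<\beta$ on $\overline{\mathbb D}$, and:

- **(a)** $\|\Phi_{\tilde\psi}-\Phi_j\|<c^2$ on $E\cap S_j$.
- **(b)** $\big|\int_p^z\ell_j(\xi_{\tilde\psi}-\xi_{\psi_0})\big|<c^2$ for all $p,z\in S_j$.
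- **(c)** $|\tilde\psi|^2>\max\{1/d,1/\eta\}$ on $K_j$.
- **(d)** $|\tilde\psi|^2\ge|\ell_j(\xi_{\tilde\psi})|/\|\ell_j\|>1/d$ on $S_j'\cap\{|z|\ge1+d\}$.

For (b), note that the integral is independent of the path, so it can be computed along a path in $S_j$ of bounded Euclidean length.

**Step 4: the Pythagorean estimate.** Let $Q$ be the set of points of $\widehat D$ joined to $\overline{\mathbb D}$ by a path in $\widehat D$ of $\tilde\psi$-length at most $c$. It is compact and connected.

By (c) and (d), crossing the annulus $1+d\le|z|\le1+2d$ costs length greater than $1$. By (c), so does reaching Euclidean distance $2\eta$ from $E$. Hence $Q$ lies in the interior of $\widehat D$, and $Q\cap S_j\subset S_j'$.

Let $z\in Q\cap S_j$. Let $p$ be the last point in $E$ of such a path to $z$. Then $p\in E\cap S_j$. Put $X=\int_p^z\xi_{\tilde\psi}$, so that $|X|\le c$. The differential equation along the path, together with (a), gives
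$$\Phi_{\tilde\psi}(z)=\Phi_j+\mu\Phi_jX+O(c^2).$$
Here and below the implied constants are absolute.

Both $p$ and $z$ lie in $S_j'$, so (11) gives $|Z_{\psi_0}(z)-Z_{\psi_0}(p)|<2c^2$. By (b), $\ell_j(X)=O(c^2)$, and therefore $\ell_j^0(X)=O(c^2)$. Consequently
$$\rho_{\tilde\psi}(z)=\|\Phi_j-I\|^2+2\operatorname{Re}\ell_j^0(X)+O(c^2)<\beta+C_*c^2.$$
This bound thus holds on all of $Q$.

Map $\{|\zeta|>1\}$ conformally onto the unbounded component of $\mathbb C\setminus Q$, fixing infinity. For small $t>0$, the image of $|\zeta|=1+t$ is an analytic Jordan curve that surrounds $Q$, lies in the interior of $\widehat D$, and on which $\rho_{\tilde\psi}<\beta+C_*c^2$. Let $D'$ be the disc it bounds. Conclusion 2 holds because $\partial D'$ misses $Q$. Conclusion 3 holds because $\rho_{\tilde\psi}$ is subharmonic. ∎

### 5.3 Proof of Theorem A

Start with $\psi^{(1)}=(1,z)$ on a disc $D_1$ so small that $\rho_{\psi^{(1)}}<\delta_0^2/2$. Let $c_k=\tau/k$, where $\tau\in(0,1]$ satisfies $C_*\sum c_k^2<\delta_0^2/2$.

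Apply Lemma 6 repeatedly, with $c=c_k$ and $\epsilon=\epsilon_k$, to pass from $(D_k,\psi^{(k)})$ to $(D_{k+1},\psi^{(k+1)})$. Choose $\epsilon_k\le2^{-k-1}$ so small that the Wronskian at $0$ changes by less than $2^{-k-2}$. This is possible by Cauchy's estimate.

On the simply connected domain $\Sigma=\bigcup D_k$, the maps $\psi^{(k)}$ converge locally uniformly to a holomorphic map $\psi$. It satisfies
$$\rho_\psi\le\delta_0^2,\qquad W_\psi(0)\ne0,\qquad|\psi|\ge\tfrac12|\psi^{(k)}|\ \text{ on }D_k.$$
By Hurwitz's theorem, $\psi$ is regular. A divergent path from $0$ crosses every ring $D_{k+1}\setminus D_k$, so its $\psi$-length is at least $\sum c_k/4=\infty$.

The holomorphic map $Z_\psi$ is bounded and nonconstant, so $\Sigma\neq\mathbb C$. After a conformal change of variable we may assume $\Sigma=\mathbb D$.

By Lemma 5, $\psi$ is $\frac1{64}$-admissible, and (4) has a good solution for which $q=W_\psi$ has no zeros. Proposition 2 gives the required hypersurface. ∎

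**Remark.** The problem in [HSV] arose from the rigidity theorem of [DG], which leaves dimension three open. Our examples are not rigid. In the proof of Proposition 2, replace the second fundamental form $\operatorname{Re}(4q\,dz^2)$ by $\operatorname{Re}(4e^{i\theta}q\,dz^2)$, for $0\le\theta<\pi$. This preserves $g$, $h$ and the metric (6), while no two of the resulting shape operators agree up to sign. So one complete 3-manifold carries a one-parameter family of pairwise noncongruent, noncylindrical minimal isometric immersions into $\mathbb R^4$.
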